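\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Arbitrary force-velocity relations for a driven active particle
in steady laminar flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations show that an inertial active particle in a steady cellular
flow can drift against an applied force, for special values of its
parameters. We prove that an arbitrarily weak, slow modulation of that
flow produces such absolute negative mobility for any given Stokes time,
persistence time and noise amplitude, with a linear mobility as negative
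as desired. We also determine how far the effect can go. Every odd
force-velocity curve compatible with the maximal speed of the fluid can
be approximated, together with its slope, by a steady, symmetric,
incompressible flow. A single flow can give independently chosen curves
to any finite number of species. For a flow made of two modes we obtain
the mobility in closed form, and show that persistence can reverse its
sign.
\end{abstract}

\section{Introduction}

The mean drift of a particle pulled through a moving fluid is a basic
quantity in sedimentation, microrheology and particle sorting. Out of
equilibrium, the drift may decrease as the force grows (negative
differential mobility, NDM) or point against the force (absolute negative
mobility, ANM). Analytical theories of ANM exist for structured
channels~\cite{ERH}, lattice gases~\cite{CMP,RSBI} and periodic
potentials with active shot noise~\cite{BHS}.

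For an inertial particle in a steady, periodic, incompressible flow, the
evidence of ANM known to us is numerical. The effect was found for a
passive particle in a cellular flow~\cite{SCPV,CPSV17}. Cecconi, Puglisi,
Sarracino and Vulpiani~\cite{CPSV18} then considered an active particle,
driven by a noise with persistence time $\tau_A$. They observed ANM in
narrow ranges of the force, when the Stokes time $\tau_S$ matches the
time scale of the flow. They reported that persistence can amplify the
effect and produce two negative minima, and they suggested using it to
sort particles. Later simulations treated chains and deformable
particles~\cite{ZHA,LWLL}, or enhanced ANM by adding a potential. With
unit Stokes time and flow speed, a periodic potential gives a
velocity-to-force ratio of $-9$ at force $F=0.04$~\cite{AZHZ}. With
Gaussian potentials, ANM has been reported up to $F\simeq0.2$~\cite{Gauss}.
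Analytical work on the mean velocity includes expansions for small inertia
and for nearly neutral buoyancy~\cite{MA,MAG}.

Here we keep the particle dynamics of~\cite{CPSV18}, add no potential, and
let the flow vary slowly in the direction transverse to the force. We
prove the following statements about the stationary velocity $V(F)$.
\begin{itemize}
\item[i)] For all values of the particle parameters, there are flows
arbitrarily close to the cellular one whose linear mobility is arbitrarily
negative.
\item[ii)] In a flow of speed at most $U_*$ one has
$|V-\tau_SF|\le U_*$. Every odd curve obeying this bound can be
approximated. Thus any number of negative minima can occur, and ANM can
extend from $F=0$ to any force below the optimal value $U_*/\tau_S$.
\item[iii)] One flow can do this for finitely many species at once, with
independently prescribed curves.
\item[iv)] In a two-mode flow, the mobility at small Stokes time is an
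elementary, decreasing function of $\tau_A$, which can change sign.
\end{itemize}
These results require a long modulation period. They do not determine the
sign of $V$ in the unmodulated cells simulated in~\cite{CPSV18}.

The mechanism is inertial drift across the stream. It is a laminar
relative of turbophoresis~\cite{Cap,Reeks,DCMB} and of particle focusing in
wavy channels~\cite{NAB}. We compute it with the multiscale
method~\cite{BLP}, which was applied to inertial particles in~\cite{PS}.
The logarithm of the particle density turns out to be a line integral in
the space of local flow parameters, and we control it by adding small
loops to the path. This use of loops is borrowed from ensemble control
theory~\cite{ABS}. The main step is to prove that the loops act
independently on all forces and all species.

\section{Model}

A particle with position $\mathbf r=(x,y)$ and velocity $\mathbf v$ moves
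in the flow $\mathbf U=(\partial_y\psi,-\partial_x\psi)$ according to
\begin{equation}
\dot{\mathbf r}=\mathbf v,\qquad
\tau_S\dot{\mathbf v}=-\mathbf v+\mathbf U(\mathbf r)+f\mathbf e_x+\mathbf u,
\qquad
\tau_A\dot{\mathbf u}=-\mathbf u+\sqrt{2D}\,\boldsymbol\xi ,
\label{model}
\end{equation}
where $\boldsymbol\xi$ is a standard two-dimensional white noise. These are
the equations of~\cite{CPSV18}, with force $F$, noise amplitude $D_0$ and
active force $\mathbf w$ rescaled as
\[
f=\tau_SF,\qquad D=\tau_S^2D_0,\qquad \mathbf u=\tau_S\mathbf w .
\]
A \emph{species} is a triple $\tau_S>0$, $\tau_A\ge0$, $D_0>0$. The state
is $z=(\mathbf r,p)$, where $p=(\mathbf v,\mathbf u)$, or $p=\mathbf v$ in
the passive case $\tau_A=0$. The letter $K$ denotes constants that may
change from line to line.

We choose units in which the cellular flow of~\cite{CPSV18} is
$\psi=\sin x\sin y$, and consider
\begin{equation}
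\psi=n\Psi(Y)+[a(Y)\sin y+b(Y)]\sin x,\qquad Y=y/n,\qquad W=\Psi',
\label{flow}
\end{equation}
with $n$ odd. Here $a$ is the amplitude of the cells, $W$ is a shear along
the force, and $b$ makes the streamlines meander. The \emph{profile}
$(a,b,W)$ consists of real trigonometric polynomials satisfying
\begin{equation}
(a,b,W)(\pi-Y)=(a,b,W)(Y),\qquad (a,b,W)(-Y)=(a,-b,-W)(Y).
\label{sym}
\end{equation}
The cellular flow has the profile $(1,0,0)$.

Each flow~(\ref{flow}) is steady, incompressible and periodic, and has zero
mean. On its periodicity cell the process has a unique stationary law
$\av{\cdot}_n$, which attracts all initial conditions
(Appendix~\ref{appA}). We study
\[
V_n(F)=\av{v_x}_n,\qquad \mu_n=V_n'(0).
\]
By~(\ref{sym}), the flow is invariant under the glide reflections
$(x,y)\to(\pi-x,y+n\pi)$ and $(x,y)\to(x+\pi,n\pi-y)$. Hence $V_n$ is odd
and $\av{v_y}_n=0$. In particular there is no current without a force.

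\section{Anomalous force-velocity relations}

Averaging the equation for $v_x$ gives $V=\tau_SF+\av{U_x}$, as noted
in~\cite{CPSV18}. Therefore any periodic flow with $|\mathbf U|\le U_*$
satisfies
\begin{equation}
|V(F)-\tau_SF|\le U_* .
\label{bound}
\end{equation}
Without inertia ($\tau_S=0$ at fixed $f$ and $D$), incompressibility makes
the stationary position uniform, so a zero-mean flow gives $V=f$. We shall
see that, for any positive inertia, the only constraints are
(\ref{bound}) and symmetry.

\subsection{Response in a slowly modulated flow}

Freezing $Y$ replaces $\mathbf U+f\mathbf e_x$ by the $2\pi$-periodic field
\[
\mathbf U_\lambda=\big(\omega+a\sin x\cos y,\;-(a\sin y+b)\cos x\big),
\qquad \lambda=(a,b,\omega),\quad \omega=W+f .
\]
Let $L$, $P_t$ and $\av{\cdot}_\lambda$ be the generator, semigroup and
stationary law of this frozen problem on the torus.

Put $h_\epsilon=e^{\epsilon|p|^2}$. We call $g(\lambda,z)$ \emph{regular}
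if, for every $\lambda_0\in\mathbb R^3$ and $\epsilon>0$, there are
$\varrho,K>0$ with the following property. For every real $z$, the map
$(\lambda,\zeta)\mapsto g(\lambda,z+\zeta)$ extends holomorphically to
$|\lambda-\lambda_0|+|\zeta|<\varrho$, with modulus at most
$Kh_\epsilon(z)$. Products and derivatives of regular functions are
regular. The next lemma is proved in Appendix~\ref{appA}.

\begin{lemma}\label{cell}
The law $\av{\cdot}_\lambda$ has full support. If $g$ is regular, then
$\av g_\lambda$ is real-analytic on $\mathbb R^3$, and
$\hat g=\int_0^\infty P_t(g-\av g_\lambda)\,dt$ is a regular solution of
$L\hat g=\av g_\lambda-g$.
\end{lemma}

The symmetry $(x,y)\to(x+\pi,\pi-y)$ gives $\av{v_y}_\lambda=0$. With
$\chi=\widehat{v_y}$, define the analytic functions
\begin{align*}
\cV&=\av{v_x}_\lambda,\qquad \cD=\av{v_y\chi}_\lambda,\qquad
B_\omega=\av{v_y\partial_\omega\chi}_\lambda,\\
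B_a&=\av{v_y\partial_a\chi+\tau_S^{-1}\sin x\sin y\,\partial_{v_x}\chi}_\lambda,\\
B_b&=\av{v_y\partial_b\chi+\tau_S^{-1}\sin x\,\partial_{v_x}\chi}_\lambda .
\end{align*}
The transverse diffusivity $\cD$ is positive. Indeed, since
$\av{L\chi^2}_\lambda=0$, the quantity $\cD=-\av{\chi L\chi}_\lambda$ is a
positive multiple of $\av{|\nabla_{\mathbf u}\chi|^2}_\lambda$, or of
$\av{|\nabla_{\mathbf v}\chi|^2}_\lambda$ if $\tau_A=0$. Suppose it
vanishes. Then $\nabla_{\mathbf v}\chi=0$ in both cases: for $\tau_A>0$,
differentiate $L\chi=-v_y$ in $\mathbf u$. The equation now gives
$\partial_y\chi=-1$, which contradicts periodicity.

We can therefore introduce the analytic one-form
\begin{equation}
\Omega=\frac{B_a\,da+B_b\,db+B_\omega\,d\omega-d\cD}{\cD}.
\label{form}
\end{equation}
The reflection $(x,y)\to(\pi-x,y+\pi)$ maps the frozen problem at $\lambda$
to the one at $\sigma\lambda=(a,-b,-\omega)$ and preserves $v_y$. So $\cD$
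and $B_a$ are even under $\sigma$, while $\cV$, $B_b$ and $B_\omega$ are
odd. Thus $\Omega$ is invariant.

A profile and a force determine the path
$\lambda(Y)=(a(Y),b(Y),W(Y)+\tau_SF)$. Let $\Phi(Y,F)$ be the integral of
$\Omega$ along this path from $0$ to $Y$. By~(\ref{sym}) the path retraces
itself, so $\Phi$ is $2\pi$-periodic. Invariance of $\Omega$ gives
\begin{equation}
\Phi(-Y,F)=\Phi(Y,-F).
\label{mirror}
\end{equation}

\begin{theorem}\label{homog}
Fix a species, a profile and $F_*>0$. Then $V_n=V_\infty+O(1/n)$ in
$C^1[-F_*,F_*]$, where
\begin{equation}
V_\infty(F)=\int_0^{2\pi}\cV(\lambda(Y))\,\rho(Y)\,dY,\qquad
\rho(Y)=\frac{e^{\Phi(Y,F)}}{\int_0^{2\pi}e^{\Phi(Y',F)}\,dY'} .
\label{Vinf}
\end{equation}
\end{theorem}

Let $\cA$ be the set of finite sums of terms $q(Y,f)\,g(\lambda(Y),z)$,
where $g$ is regular and $q$ is real-analytic and $2\pi$-periodic in $Y$.
Such functions are evaluated at $Y=y/n$. To control slopes we need a crude
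bound, proved in Appendix~\ref{appB}.

\begin{lemma}\label{crude}
There is an integer $m$ such that every $g\in\cA$ satisfies
$|\av g_n|\le K_g$ and $|\frac{d}{df}\av g_n|\le K_g\,n^m$, for all odd $n$
and $|F|\le F_*$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{homog}]
On functions of $(Y,z)$ the generator of~(\ref{model}) is exactly
\[
\cL_n=L+n^{-1}G,\qquad
G=v_y\partial_Y+\tau_S^{-1}(a'\sin y+b')\sin x\,\partial_{v_x}.
\]
Both $G$ and $g\mapsto\hat g$ preserve $\cA$. For a function $\theta(Y)$,
set $\theta_1=\theta'\chi$ and $\theta_2=\widehat{G\theta_1}$. Then
$L\theta_1=-G\theta$ and $\av{G\theta_1}_\lambda=\cD\theta''+B\theta'$,
where $B=B_aa'+B_bb'+B_\omega W'$. Hence
\begin{equation}
\cL_n(n^2\theta+n\theta_1+\theta_2)=\cD\theta''+B\theta'+n^{-1}G\theta_2 .
\label{test}
\end{equation}
By~(\ref{form}), $(\cD\rho)'=B\rho$, so that
$\cD\theta''+B\theta'=\rho^{-1}(\rho\cD\theta')'$.

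Given $g\in\cA$, let $\bar g(f)=\int_0^{2\pi}\av g_{\lambda(Y)}\rho\,dY$.
Two integrations give a periodic solution $\theta$ of
$\cD\theta''+B\theta'=\bar g-\av g_{\lambda(Y)}$, analytic in $(Y,f)$. Then
\[
\cL_n(\hat g+n^2\theta+n\theta_1+\theta_2)=\bar g-g+n^{-1}g^{(1)},\qquad
g^{(1)}=G(\hat g+\theta_2)\in\cA .
\]
The left side has zero stationary average, so
$\av g_n=\bar g+n^{-1}\av{g^{(1)}}_n$. Starting from $g=v_x$ and iterating,
\[
V_n=V_\infty+\sum_{i=1}^{m}n^{-i}\,\overline{g^{(i)}}
+n^{-m-1}\av{g^{(m+1)}}_n .
\]
The coefficients in the sum are analytic in $f$ and independent of $n$. The
last term is $O(1/n)$ in $C^1$ by Lemma~\ref{crude}.
\end{proof}

\subsection{Absolute negative mobility in closed form}

When $a=0$, the frozen motion along $x$ is free, and $\cV=\omega$. In the
stationary state $x_0$ is uniform and independent of the Gaussian
increments. The velocity fluctuations have spectrum
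\begin{equation}
\frac{2D}{(1+\tau_S^2\nu^2)(1+\tau_A^2\nu^2)} .
\label{spec}
\end{equation}
It follows that $\av{e^{i(x_t-x_0)}}=C(t)e^{i\omega t}$ for $t\ge0$, where
\begin{equation}
C(t)=e^{-D\Delta(t)},\qquad
\Delta(t)=t-\frac{\tau_S^3(1-e^{-t/\tau_S})-\tau_A^3(1-e^{-t/\tau_A})}
{\tau_S^2-\tau_A^2}.
\label{corr}
\end{equation}
The cases $\tau_A=0$ and $\tau_A=\tau_S$ are understood as limits. Define
\begin{align*}
S(\omega)&=\int_0^\infty C(t)\cos\omega t\,dt,\qquad
M(\omega)=\int_0^\infty e^{-t/\tau_S}C(t)\cos\omega t\,dt,\\
N(\omega)&=\int_0^\infty\big[2\tau_S-(t+2\tau_S)e^{-t/\tau_S}\big]
C(t)\sin\omega t\,dt .
\end{align*}
Note that $S\ge0$, because it is a power spectrum.

\begin{proposition}\label{explicit}
On the plane $a=0$,
\begin{equation}
\Omega=\frac{b^2N(\omega)\,d\omega-2bM(\omega)\,db}{2D+b^2S(\omega)} .
\label{form0}
\end{equation}
\end{proposition}

\begin{proof}
Since $L(\tau_Sv_y+\tau_Au_y)=-v_y-b\cos x$, we have
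\[
\chi=\tau_Sv_y+\tau_Au_y-b\int_0^\infty \mathbb E_z\cos x_t\,dt .
\]
In the stationary state, $v_y(0)$ equals
$-b\tau_S^{-1}\int_0^\infty e^{-s/\tau_S}\cos x_{-s}\,ds$ plus a centered
noise that is independent of the motion along $x$. The exponential filter
has unit integral, so
$\cD=\int_0^\infty\av{v_y(0)v_y(t)}\,dt=D+b^2S/2$. We also have
\begin{gather*}
\frac{\partial x_t}{\partial v_x}=\tau_S(1-e^{-t/\tau_S}),\qquad
\frac{\partial x_t}{\partial\omega}=t-\tau_S(1-e^{-t/\tau_S}),\\
\av{\cos x_0\cos x_t}=\av{\sin x_0\sin x_t}=\tfrac12C\cos\omega t,\qquad
\av{\cos x_0\sin x_t}=\tfrac12C\sin\omega t .
\end{gather*}
Each of the two terms of $B_b$ is then $b(S-M)/2$. Convolving
$\partial x_t/\partial\omega$ with the filter gives
\[
B_\omega=-\frac{b^2}{2}\int_0^\infty
\big[t-2\tau_S+(t+2\tau_S)e^{-t/\tau_S}\big]C(t)\sin\omega t\,dt .
\]
Hence $B_b-\partial_b\cD=-bM$ and $B_\omega-\partial_\omega\cD=b^2N/2$.
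\end{proof}

Consider now elongated cells superposed on a Kolmogorov flow,
\begin{equation}
\psi=b_0\sin x\sin(y/n)-nW_0\cos(y/n),\qquad b_0,W_0>0 .
\label{two}
\end{equation}
This is an array of meandering jets of alternating direction. Put
$W=W_0\sin Y$ and $\alpha=b_0^2/(2W_0^2)$. For every species, the whole
limiting curve is given by the quadratures
\begin{equation}
V_\infty=f+\frac{\int_0^{2\pi}We^\Phi\,dY}{\int_0^{2\pi}e^\Phi\,dY},\qquad
\Phi=\alpha\int_0^{W}\frac{w^2N(w+f)-2wM(w+f)}{D+\alpha w^2S(w+f)}\,dw .
\label{quad}
\end{equation}
The mobility becomes elementary at small Stokes time.

\begin{proposition}\label{closed}
For the flow~(\ref{two}), at fixed $\tau_A\ge0$ and fixed temperature
$T=\tau_SD_0$,
\begin{equation}
\lim_{\tau_S\to0}\ \lim_{n\to\infty}\frac{\mu_n}{\tau_S}
=1-\frac{b_0^2}{2T}\left[1-\frac{2\alpha}
{1+\alpha+\sqrt{(1+\alpha)(1+\alpha+W_0^2\tau_A^2)}}\right].
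\label{mu}
\end{equation}
\end{proposition}

\begin{proof}
At $f=0$ the density $\rho$ is even. Theorem~\ref{homog} therefore gives
\[
\lim_{n\to\infty}\mu_n/\tau_S=1+\int_0^{2\pi}W\,\partial_f\Phi\,\rho\,dY
\quad\text{at } f=0 .
\]
Integration by parts yields
\[
\tilde C(\omega):=\int_0^\infty Ce^{i\omega t}dt=\frac{1+DJ(\omega)}{D-i\omega},
\qquad J(\omega)=\int_0^\infty(1-\Delta')\,Ce^{i\omega t}dt .
\]
Let $\tau_S\to0$, so that $D=T\tau_S\to0$. By~(\ref{corr}) and dominated
convergence, $J\to\tau_A/(1-i\omega\tau_A)$ in $C^1(\mathbb R)$. Moreover
\[
\frac SD=\frac{1+D\,\mathrm{Re}J-\omega\,\mathrm{Im}J}{D^2+\omega^2},\qquad
N=2\tau_S\,\mathrm{Im}\,\tilde C+O(\tau_S^2),\qquad M=\tau_S+o(\tau_S),
\]
with remainders estimated in $C^1$ on bounded sets. For $\omega\ne0$ we
obtain, together with first derivatives,
\[
\frac SD\to\frac1{\omega^2(1+\tau_A^2\omega^2)},\qquad
\frac ND\to\frac2{T\omega},\qquad \frac MD\to\frac1T .
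\]
The same formulas show that $M$, $M'$, $\omega N$, $\omega^2N'$ and
$\omega^3S'$ are $O(D)$, uniformly for bounded $\omega$. Since $S\ge0$, the
integrand of $\Phi$ in~(\ref{quad}) and its $f$-derivative at $f=0$ stay
bounded. Dominated convergence gives, at $f=0$ and uniformly in $Y$,
\[
\Phi\to0,\qquad
\partial_f\Phi\to-\frac{2\alpha}T\int_0^W
\Big(1-\frac{\alpha}{1+\alpha+\tau_A^2w^2}\Big)dw .
\]
To obtain~(\ref{mu}), integrate by parts in $Y$ and use
\[
\frac1{2\pi}\int_0^{2\pi}\frac{\cos^2Y\,dY}{1+s^2\sin^2Y}
=\frac1{1+\sqrt{1+s^2}} . \qedhere
\]
\end{proof}

The sign of $\partial_f\Phi$ shows that the force moves particles into the
jets that oppose it. The right side of~(\ref{mu}) decreases strictly with
$\tau_A$, from $1-b_0^2/[2T(1+\alpha)]$ to $1-b_0^2/(2T)$. So persistence
amplifies ANM in this flow, as was observed numerically for the square
cells in~\cite{CPSV18}.

If $1<b_0^2/(2T)<1+\alpha$, passive particles follow a weak force while
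sufficiently persistent ones move against it. For example, for $W_0=T=1$
and $b_0=2$ the limit is $8/\big(3+\sqrt{9+3\tau_A^2}\,\big)-1$, which
changes sign at $\tau_A=4/\sqrt3$.

\subsection{Arbitrary force-velocity curves}

We return to general parameters. Consider finitely many distinct species,
labeled by $j$, with Stokes times $\tau_j$. Fix $a_0\ge0$ and write
$\cV_j(\omega)=\cV_j(a_0,0,\omega)$. This odd function is the response in
the unmodulated cellular flow of amplitude $a_0$.

\begin{theorem}\label{main}
Let $W_*,F_*,\eta>0$. Let $g_j\in C^1[-F_*,F_*]$ be odd functions such that
\begin{equation}
\min_{|W|\le W_*}\cV_j(\tau_jF+W)<g_j(F)<\max_{|W|\le W_*}\cV_j(\tau_jF+W)
\label{range}
\end{equation}
for all $j$ and $|F|\le F_*$. Then there is a profile with values in
\[
\cO=\{|a-a_0|<\eta,\ |b|<\eta,\ |W|<W_*\}
\]
such that, for all sufficiently large odd $n$ and all $j$,
\[
\|V_{n,j}-g_j\|_{C^1[-F_*,F_*]}<\eta .
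\]
\end{theorem}

Let $X$ be the product over $j$ of the real spaces $C^1[-F_*,F_*]$. A
piecewise smooth path $\gamma$ in $\cO$ defines an element $I(\gamma)$ of
$X$. Its value at $(j,F)$ is the integral of $\Omega_j$ along $\gamma$,
with $\omega=W+\tau_jF$.

\begin{lemma}\label{dense}
As $\gamma$ ranges over the paths in $\cO$ that join two given points,
$I(\gamma)$ ranges over a dense subset of $X$.
\end{lemma}

\begin{proof}
It is enough to treat loops at the initial point. Their integrals form an
additive subgroup of $X$. Let
$\kappa_j=\partial_b\Omega_{j,\omega}-\partial_\omega\Omega_{j,b}$. For
$(a,b,W)\in\cO$, let $\kappa[a,b,W]\in X$ have the values
$\kappa_j(a,b,W+\tau_jF)$.

Fix $s\in\mathbb R$. Go to a circle of signed area $s/\ell$, centered at
$(a,b,W)$ in a plane of constant $a$. Run around it $\ell$ times and return
by the same route. By Stokes' theorem, the integral tends to
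$s\,\kappa[a,b,W]$ in $X$ as $\ell\to\infty$. So the closure of the subgroup
contains the linear span of these vectors.

Suppose that this span is not dense. By the Hahn--Banach theorem there are
real distributions $\varphi_j$ of order at most one, supported in
$[-F_*,F_*]$ and not all zero, such that
\[
\sum_j\varphi_j\big(F\mapsto\kappa_j(a,b,W+\tau_jF)\big)=0
\qquad\text{on }\cO .
\]
The left side is real-analytic on $\mathbb R^3$, so it vanishes everywhere.
We may therefore differentiate in $b$ at $a=b=0$, where $\Omega$ is known.
From~(\ref{form0}),
\[
\partial_b\kappa_j(0,0,\omega)=\frac{N_j+M_j'}{D_j}
=\int_0^\infty A_j(t)\sin\omega t\,dt,
\]
where
\[
A_j(t)=\frac2{D_j}\big[\tau_j-(t+\tau_j)e^{-t/\tau_j}\big]
e^{-D_j\Delta_j(t)} .
\]
Put $\tilde\varphi_j(t)=\varphi_j(F\mapsto e^{i\tau_jFt})$. This function is
entire, and is $O(1+|t|)$ on the real axis. We have shown that
$\mathrm{Im}\int_0^\infty e^{iWt}\sum_jA_j\tilde\varphi_j\,dt=0$ for all
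real $W$. By uniqueness of the sine and cosine transforms,
\begin{equation}
\sum_jA_j(t)\,\tilde\varphi_j(t)=0
\label{rel}
\end{equation}
for $t>0$. All terms extend to entire functions, so~(\ref{rel}) also holds
for $t<0$.

We claim that, for $i\ne j$, one of the ratios $A_i/A_j$ and $A_j/A_i$
decays at least exponentially as $t\to-\infty$. There are two cases.

Suppose $D_i\Delta_i-D_j\Delta_j$ is not identically zero. It vanishes with
its derivative at $t=0$, so it is not affine. By~(\ref{corr}) it contains a
nonzero polynomial multiple of some $e^{-t/\tau}$ with $\tau>0$. It
therefore tends to $+\infty$ or $-\infty$ exponentially fast. The logarithms
of the prefactors of $A_i$ and $A_j$ are only $O(|t|)$, and the claim
follows.

Otherwise the spectra~(\ref{spec}) coincide. The two species then have the
same $D$ and the same unordered pair $\{\tau_S,\tau_A\}$. Since they are
distinct, $\tau_i\ne\tau_j$. The bracket in $A_j$ is asymptotic to
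$|t|e^{|t|/\tau_j}$, and the claim follows again.

Among the indices with $\varphi_j\ne0$, take the one whose $A_j$ dominates.
By~(\ref{rel}), $\tilde\varphi_j$ decays exponentially as $t\to-\infty$.
Since $\varphi_j$ is real, the same holds as $t\to+\infty$. Fourier
inversion shows that $\varphi_j$ is a real-analytic function on
$\mathbb R$. It has compact support, so it is zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We build the flow from lanes, in each of which a uniform stream $W_l$ is
added to the cells. The connections between the lanes set their populations.

\emph{Populations.} By~(\ref{range}) and compactness, there are finitely
many $W_l\in(-W_*,W_*)$ such that, for every $(j,F)$, the numbers
\[
d_{jl}(F)=\cV_j(\tau_jF+W_l)-g_j(F)
\]
take both signs. The function $s\mapsto\sum_ld_{jl}e^{sd_{jl}}$ has positive
derivative and runs from $-\infty$ to $+\infty$. Its zero $s_j(F)$ is $C^1$
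by the implicit function theorem. The functions $\Phi_{jl}=s_jd_{jl}$ thus
satisfy
\begin{equation}
\sum_le^{\Phi_{jl}(F)}d_{jl}(F)=0 .
\label{balance}
\end{equation}

\emph{Connections.} By Lemma~\ref{dense}, there is a path in $\cO$ that
starts at $(a_0,0,0)$ and visits the points $(a_0,0,W_l)$ in turn, such
that its integrals $\Phi^*_{jl}$ up to the $l$th point are as close as we
wish to $\Phi_{jl}$ in $C^1$. Parametrize it smoothly by $Y\in[0,\pi/2]$,
so that it is constant near both ends and rests at each of the points
$(a_0,0,W_l)$ on an interval of the same length. Extend it by~(\ref{sym}).

Line integrals do not depend on the parametrization. We can therefore
shrink the complement of the resting intervals while the integrands
in~(\ref{Vinf}) and their $F$-derivatives stay bounded. Using
(\ref{mirror}) and the oddness of $\cV_j$ and $g_j$, we find that
$V_{\infty,j}-g_j$ then converges in $C^1$ to
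\[
\frac{\sum_l\big[e^{\Phi^*_{jl}(F)}d_{jl}(F)-e^{\Phi^*_{jl}(-F)}d_{jl}(-F)\big]}
{\sum_l\big[e^{\Phi^*_{jl}(F)}+e^{\Phi^*_{jl}(-F)}\big]} .
\]
By~(\ref{balance}), this is as small as we wish in $C^1$.

\emph{Conclusion.} Formula~(\ref{Vinf}) defines a continuous map from $C^1$
functions $(a,b,W)$ obeying~(\ref{sym}) to $X$. We may therefore replace
our smooth functions by Fourier partial sums of high order. These
obey~(\ref{sym}) and take values in $\cO$. Theorem~\ref{homog} completes
the proof.
\end{proof}

\subsection{Optimal negative mobility and sorting}

The case $a_0=1$ concerns small perturbations of the flow of~\cite{CPSV18}.

\begin{corollary}\label{near}
Take finitely many distinct species, real numbers $\mu_j^*$, an integer
$k\ge0$ and $\varepsilon>0$. There is a flow~(\ref{flow}) whose velocity
field is within $\varepsilon$ of the cellular one in $C^k(\mathbb R^2)$,
and in which the linear mobility of each species $j$ is within
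$\varepsilon$ of $\mu_j^*$.
\end{corollary}

\begin{proof}
The function $\cV_j$ is odd and analytic, and by~(\ref{bound}) it is not
identically zero. So it takes both signs in $[-W_*,W_*]$ for every $W_*>0$.
Hence $g_j=\mu_j^*F$ satisfies~(\ref{range}) if $F_*$ is small enough. The
flow given by Theorem~\ref{main} differs from the cellular one by at most
$K_k(\eta+W_*)+O(1/n)$ in $C^k$.
\end{proof}

This applies in particular to all the parameter values for which no ANM was
found in~\cite{CPSV18}. The case $a_0=0$ shows that~(\ref{bound}) is sharp
on any bounded range of forces.

\begin{corollary}\label{sharp}
Take finitely many distinct species and odd functions
$g_j\in C^1[-F_*,F_*]$ with $|g_j(F)-\tau_jF|<U_*$. There are
flows~(\ref{flow}) with $|\mathbf U|\le U_*$ whose force-velocity curves
approximate all the $g_j$ simultaneously and arbitrarily well in $C^1$.
\end{corollary}

\begin{proof}
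For $a_0=0$ we have $\cV_j(\omega)=\omega$, so~(\ref{range}) holds for some
$W_*<U_*$. The flow given by Theorem~\ref{main} has
$|\mathbf U|\le W_*+3\eta+O(1/n)$.
\end{proof}

Thus the uniform closure of the set of curves produced by
flows~(\ref{flow}) of speed at most $U_*$ is exactly the set of odd
continuous functions obeying~(\ref{bound}). An oscillating target gives any
number of NDM and ANM windows, near prescribed forces. Different targets
give different velocities to species that differ only in $\tau_A$, however
slightly.

For the strongest ANM, fix $F_1<U_1/\tau_S$ with $U_1<U_*$, and take
\[
g(F)=\tau_SF-U_1\tanh(F/F_0).
\]
For small $F_0$, this function is negative on $(0,F_1]$ and has a large
negative slope at the origin. Any odd function close enough to it in $C^1$
has the same properties. With $\tau_S=U_*=1$, ANM can therefore cover
$(0,F_1]$ for any $F_1<1$, and $V/F$ at $F=0.04$ can approach $-24$.
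By~(\ref{bound}), no flow of that speed can do better in either respect.
For comparison, the negative minima in~\cite{CPSV18} lie near $F=0.065$,
and the ratio reached in~\cite{AZHZ}, with square cells and an added
potential, is $-9$.

\section{Conclusions}

We have proved that ANM in steady incompressible flows requires no matching
of time scales and no restriction on the strength or persistence of the
noise. Any positive inertia suffices, provided that the flow is suitably
modulated. The attainable force-velocity curves are limited only by symmetry
and by the speed of the fluid, and different species can be controlled
independently. This gives a rigorous basis to the sorting proposed
in~\cite{CPSV18}. The two-mode flow~(\ref{two}) is a simple case in which
the role of persistence can be computed.

As in~\cite{CPSV18}, the flow is prescribed and the particles do not act on
it. Our statements concern the stationary state at large $n$. We have not
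estimated the smallest $n$ needed for a given accuracy, and both this value
and the relaxation time may be very large for demanding targets. Finding the
best response at a fixed period remains open, as does a proof of ANM for the
unmodulated square cells.

\appendix

\section{The frozen problem}\label{appA}

The estimates below hold for both the frozen and the modulated dynamics.
The constants in~(\ref{tails})--(\ref{smooth}) are locally uniform in the
parameters and independent of $n$. Throughout, $\epsilon>0$ is sufficiently
small and $\|g\|_\epsilon=\sup|g|/h_\epsilon$.

\paragraph{Ergodicity.}
The variable $p$ obeys a stable linear equation with bounded forcing and
additive noise. Choose a Euclidean norm in which the linear part is strictly
dissipative. Then
\begin{equation}
|p_t|\le e^{-ct}|p_0|+K+|\Gamma_t|,\qquad
\cL h_\epsilon\le-2h_\epsilon+K_\epsilon ,
\label{tails}
\end{equation}
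where $c>0$, $\Gamma_t$ is a fixed centered Gaussian process of bounded
variance, and $\cL$ is either generator.

The noise propagates along the chain $\mathbf u\to\mathbf v\to\mathbf r$, or
$\mathbf v\to\mathbf r$. The first equation has constant nondegenerate
noise, the couplings along the chain are constant and invertible, and the
drift is globally Lipschitz. For such a chain, the Gaussian bounds of
Delarue and Menozzi~\cite{DM} show that the transition density on the
covering space satisfies
\begin{equation}
P_t(z,z')\ge K^{-1}\exp\big(-K|z'-\vartheta_t(z)|^2\big),\qquad 1\le t\le2 .
\label{lower}
\end{equation}
Here $\vartheta_t$ is the noiseless evolution, and $K$ depends on the flow
only through its Lipschitz constant.

We use Harris' theorem in the following form~\cite{HM}. Suppose that a
Markov kernel $P$ satisfies $Ph\le\gamma h+K$, with $h\ge1$ and $\gamma<1$,
and is bounded below by a nonzero measure on each sublevel set of $h$. Then
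$P$ has a unique invariant law, and $P^k$ converges to the corresponding
projection geometrically, in the operator norm associated with $\sup|g|/h$.

By~(\ref{tails}) and~(\ref{lower}), this applies to $P_1$ and $h_\epsilon$.
The stationary law has full support, and $\av{h_\epsilon}\le K_\epsilon$.
These moment bounds also justify It\^o's formula and the identity
$\av{\cL g}=0$ for the functions used in this paper.

\paragraph{Analyticity.}
We use a Girsanov shift of the path, as in Bismut-type formulas for kinetic
equations~\cite{GW}. If $\tau_A>0$, first replace $\mathbf u$ by
$\mathbf u+\mathbf U_\lambda(\mathbf r)=\mathbf v+\tau_S\dot{\mathbf v}$.
This changes $p$ by a bounded amount. It preserves regularity, the first
bound in~(\ref{tails}) and positivity of the density, so Harris' theorem
also applies in the new variables. The state is now a fixed linear function
of $\mathbf r$ and its time derivatives, and the equation reads
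\[
(1+\tau_A\partial_t)\big[\tau_S\ddot{\mathbf r}+\dot{\mathbf r}
-\mathbf U_\lambda(\mathbf r)\big]=\sqrt{2D}\,\boldsymbol\xi .
\]

Let $\mathbf r(t)$, with state $z_t$, solve this equation with parameter
$\lambda_0$ and initial state $z$. Choose a polynomial path $\mathbf s(t)$,
linear in $\zeta$, whose state $\zeta_t$ satisfies $\zeta_0=\zeta$ and
$\zeta_1=0$. Then $\mathbf r+\mathbf s$ solves the equation with parameter
$\lambda$, initial state $z+\zeta$ and noise
$\boldsymbol\xi+\boldsymbol\beta$, where
\[
\boldsymbol\beta=(2D)^{-1/2}(1+\tau_A\partial_t)
\big[\tau_S\ddot{\mathbf s}+\dot{\mathbf s}+\mathbf U_{\lambda_0}(\mathbf r)
-\mathbf U_\lambda(\mathbf r+\mathbf s)\big].
\]
Since the flow is a trigonometric polynomial, $\boldsymbol\beta$ is entire
in $(\lambda,\zeta)$. On the complex ball
$|\lambda-\lambda_0|+|\zeta|<\varrho\le1$ it satisfies
$|\boldsymbol\beta|\le K\varrho(1+|p_t|)$ for $t\le1$.

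For small $\varrho$, Novikov's condition follows from~(\ref{tails}).
Girsanov's theorem gives, for real $(\lambda,\zeta)$ and $t\le1$,
\begin{equation}
P_t^\lambda g(z+\zeta)=\mathbb E\big[g(z_t+\zeta_t)\,\mathcal E_t\big],
\qquad
\mathcal E_t=\exp\Big(-\int_0^t\boldsymbol\beta\cdot\boldsymbol\xi\,ds
-\frac12\int_0^t\boldsymbol\beta\cdot\boldsymbol\beta\,ds\Big),
\label{girs}
\end{equation}
where the first integral is an It\^o integral. For complex parameters, the
Cauchy--Schwarz inequality and the exponential supermartingale give
$\mathbb E|\mathcal E_t|^2\le
(\mathbb E\,e^{10\int_0^1|\boldsymbol\beta|^2ds})^{1/2}$. So $\mathcal E_t$
is holomorphic with values in $L^2$. By~(\ref{tails}), for some $\gamma<1$,
\[
\|\mathcal E_t\|_{L^2}\le Ke^{K\varrho^2|p|^2},\quad
\|h_\epsilon(z_t)\|_{L^2}\le Kh_{2\epsilon}(z),\quad
\|h_\epsilon(z_1)\|_{L^2}\le Kh_{\gamma\epsilon}(z).
\]
Taking $\varrho$ small in~(\ref{girs}), we obtain two facts.
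\begin{itemize}
\item[(a)] If $g$ is regular, so is $\int_0^1P_tg\,dt$.
\item[(b)] If $g$ is measurable and $\|g\|_\epsilon<\infty$, then
$P_1^\lambda g(z+\zeta)$ is holomorphic on a ball independent of $g$ and
$z$, with modulus at most $K\|g\|_\epsilon h_\epsilon(z)$. No smoothness of
$g$ is needed, because $\zeta_1=0$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{cell}]
By (b) and Cauchy's estimates, $P_1^\lambda$ is a holomorphic family of
bounded operators for $\|\cdot\|_\epsilon$. By Harris' theorem, $1$ is a
simple isolated eigenvalue at $\lambda_0$. The spectral projection
$\Pi_\lambda$ and the operator $(1-P_1^\lambda+\Pi_\lambda)^{-1}$ are
therefore holomorphic near $\lambda_0$. For real $\lambda$ we have
$\Pi_\lambda g=\av g_\lambda$, so this average is analytic. Moreover,
\[
\hat g=g_1+P_1^\lambda(1-P_1^\lambda+\Pi_\lambda)^{-1}g_1,\qquad
g_1=\int_0^1P_t(g-\av g_\lambda)\,dt .
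\]
Since $\epsilon$ is arbitrarily small, (a) and (b) show that $\hat g$ is
regular. Differentiating
$P_t\hat g-\hat g=\int_0^tP_s(\av g_\lambda-g)\,ds$ at $t=0$ gives the
equation for $\hat g$.
\end{proof}

The same proof applies to the modulated flow at fixed $n$, with $f$ as the
parameter. The modulated flows are bounded in complex strips uniformly in
$n$, so (a) and (b) are uniform in $n$. In the original variables, (b) gives
\begin{equation}
\|\partial_{v_x}P_1g\|_{4\epsilon}\le K\|g\|_\epsilon .
\label{smooth}
\end{equation}

\section{A polynomial bound on the response}\label{appB}

We prove Lemma~\ref{crude} with a Lyapunov bound for the Poisson equation,
in the spirit of~\cite{GM}. The bound on $\av g_n$ follows
from~(\ref{tails}). For the derivative we may assume that $n$ is large. Fix
a small $\epsilon$, write $h=h_\epsilon$, and let $P_t$ be the modulated
semigroup.

\paragraph{A Lyapunov function.}
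Let $\theta$ solve $\cD\theta''+B\theta'=-1$ on $[0,2\pi]$, with zero
boundary values. Let $|y|$ denote the distance to $2\pi n\mathbb Z$.
Multiply $n^2\theta+n\theta_1+\theta_2$ by a fixed smooth cutoff equal to
$0$ for $|y|\le1$ and to $1$ for $|y|\ge2$. By~(\ref{test}), the resulting
periodic function $H$ satisfies
\[
|H|\le Kn^2h^{1/2},\qquad
\cL_nH\le-1+Kn^{-1}h^{1/2}+Kn^2h^{1/2}\,\mathbf 1_{|y|\le2} .
\]
Set $Z=K_\epsilon H+h+Kn^4$, with $K_\epsilon$ as in~(\ref{tails}) and $K$
large. Then, with new constants,
\[
0\le Z\le Kn^4h,\qquad \cL_nZ\le-h+\ell\,\mathbf 1_E,
\]
where $\ell=Kn^4$ and $E=\{|y|\le2,\ h\le Kn^4\}$.

\paragraph{A contraction.}
Let $R=\int_0^\infty e^{-t}P_t\,dt$, and let $\nu$ be the uniform
probability on the unit ball of the state space. On $E$ we have
$|p|^2\le K\log n$. By~(\ref{lower}) there is an integer $m_1$ such that the
kernel
\[
Q=R-\delta\,\mathbf 1_E\otimes\nu,\qquad \delta=n^{-m_1},
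\]
is nonnegative. From $R(1-\cL_n)Z=Z$ we get
$R(Z+h-\ell\mathbf 1_E)\le Z$. Put
\[
Z_1=Z+h+\ell(1-\mathbf 1_E)+\ell/\delta .
\]
Then $RZ_1\le Z_1-h+\ell\mathbf 1_E$ and $\nu(Z_1)\ge\ell/\delta$, so
$QZ_1\le Z_1-h$. Also $h\le Z_1\le\Lambda h$ with $\Lambda=Kn^{4+m_1}$.
Hence $Q$ contracts the norm $\sup|g|/Z_1$ by the factor $1-1/\Lambda$.

\paragraph{The response.}
Fix $f$ and $g\in\cA$. By Appendix~\ref{appA}, there is a solution of
$\cL_n\phi=\av g_n-g$ with $\|\phi\|_\epsilon<\infty$. Normalize it by
$\nu(\phi)=0$. Then
\[
\phi=Q\phi+R(g-\av g_n).
\]
Since $Rh\le Kh$, the contraction gives
$\|\phi\|_\epsilon\le K_g\Lambda^2$. Next we use
$\phi=\int_0^1P_t(g-\av g_n)\,dt+P_1\phi$, together with (a)
and~(\ref{smooth}), to obtain
$\|\partial_{v_x}\phi\|_{4\epsilon}\le K_g\Lambda^2$.

The generator at the force $f'$ is
$\cL_n+(f'-f)\tau_S^{-1}\partial_{v_x}$. Apply it to $\phi$, average in the
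stationary law at $f'$, divide by $f'-f$ and let $f'\to f$. Including the
explicit dependence of $g$ on $f$, this gives
\[
\frac d{df}\av g_n=\av{\partial_fg}_n+\tau_S^{-1}\av{\partial_{v_x}\phi}_n .
\]
The right side is $O(\Lambda^2)$. Lemma~\ref{crude} follows with
$m=8+2m_1$, which does not depend on $g$. \qed

\end{document}
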